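\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\pR}{\pow_{\omega_1}(\RR)}
\newcommand{\KR}{K(\RR)}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rest}{\mathord{\restriction}}

\title{A shorter proof of determinacy in $L(\RR,\mu)$}
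\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V=L(\RR,\mu)$ satisfy $\ZF+\DC+\Theta>\omega_2\ +$ ``$\mu$ is a normal
fine measure on $\pR$''. Trang proved that $\AD^+$ follows. After a core model
induction in $\KR$, his proof analyzes the $\HOD$ of $\KR$, builds a strategy
with branch condensation, and runs a further induction relative to that
strategy. We replace these steps by a dichotomy: either $\KR$ contains every
set of reals, or an ordinary $K^c$ construction reaches a mouse with
$\omega^2$ Woodin cardinals. Each alternative gives $\AD^+$. We also shorten
the covering argument that drives the first induction.
\end{abstract}

\section{Introduction}

By a measure we mean a countably complete ultrafilter. A measure $\mu$ on
$\pR$ is \textbf{fine} when each real belongs to almost every $\sigma$. It is
\textbf{normal} when, for any $f$ with $\emptyset\ne f(\sigma)\subseteq\sigma$
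almost everywhere, some one real belongs to $f(\sigma)$ almost everywhere.
Solovay \cite{Sol} obtained such a measure from $\AD_\RR$. A measurable
cardinal already yields a model $L(\RR,\mu)$ that carries one, but that model
satisfies $\Theta=\omega_2$. Trang \cite{Tr} showed that this equation is the
only obstacle to determinacy. We give a new proof of his theorem.

\begin{theorem}[Trang]\label{main}
Assume $\ZF+\DC$ and $V=L(\RR,\mu)$, where $\mu$ is a normal fine measure on
$\pR$. If $\Theta>\omega_2$, then $\AD^+$ holds.
\end{theorem}

The proof in \cite{Tr} has two halves. The first shows that nice operators are
closed under $\M_1^\sharp$, so that the core model induction gives $\AD^+$ in
$\KR$. The second excludes $\Theta^{\KR}<\Theta$. It uses the direct limit
system for $\HOD^{\KR}$, quasi-iterability, a strategy $\Sigma$ with weak
condensation, a tail of $\Sigma$ with branch condensation, a new induction
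through $K^\Sigma(\RR)$, and Solovay games. In the closest later work, Trang
and Wilson \cite{TW} use a fine measure to put a scale on the $\Pi^2_1$ sets of
such a model, following \cite{Wil}. They too go on to a new strategy and a
further induction.

We make two changes. In the first half, we choose the background models so
that $\omega_1^V$ is weakly compact in them. The covering theorem of
\cite{SchSt} then applies as it stands and need not be reproved. In the second
half, none of the tools just listed is used. If $\KR$ is short, then its
$\Pi^2_1$ sets are Suslin, and we need only a tree, not a scale. We then build
the pure $K^c$ in a model of choice that is correct about the iterability of
countable mice. Normality of $\mu$ supplies such a model. The tree forces this
$K^c$ to reach $\omega^2$ Woodin cardinals, and $V$ is then a derived model.

One thing is not simplified. Like the proof in \cite{Tr}, ours takes the
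general core model induction theorem (Theorem \ref{cmi}) from the literature,
and verifies its hypothesis. That theorem and the other general results we
quote are stated in Section \ref{framework}. None of them assumes
$V=L(\RR,\mu)$ or $\Theta>\omega_2$.

Several ideas are borrowed. Ultraproducts of $\HOD$-like models and of mice,
and the amenability of $\mu$ to $\KR$, come from \cite{Tr}. The argument
against square is Solovay's, in the form given in \cite{TW}. Lemma \ref{tree}
is a version of the Martin--Solovay and Martin--Woodin arguments as developed
by Wilson \cite{Wil}. The iteration in Lemma \ref{derived} is of the kind used
in \cite{Tr2,RT}. We have not seen Lemma \ref{H}(2) or Theorem \ref{reach}
used elsewhere.

\section{Basic setup}

From now on we assume $\ZF+\DC$ and $V=L(\RR,\mu)$, with $\mu$ normal and fine.
The hypothesis $\Theta>\omega_2$ is used directly only in Theorem
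\ref{woodin}. Ordinal definitions in $V$ may mention $\mu$, so every set is
$\OD$ from a real. We write ``a.e.'' for ``$\mu$-almost every'', and $\kappa$
for $\omega_1^V$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item There is an $\OD$ nonprincipal measure on $\kappa$.
\item A wellorderable family of subsets of a countable set is countable.
\item Given a structure on $\RR$ in a countable language, a.e.\ $\sigma$ is an
elementary substructure of it.
\item No inner model containing $\RR$ satisfies $\AD_\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), push $\mu$ forward by the map sending $\sigma$ to the supremum of the
ordinals coded in $\sigma$. Then (2) follows, since every measure on
$2^\omega$ is principal. If (3) failed, normality would fix one formula and
one tuple of parameters at which the Tarski--Vaught test fails a.e. This
contradicts fineness.

For (4), let $W$ be such a model and let $A\subseteq\pR$ be in $W$. Consider
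the game in which the players choose finite sets of reals, and I wins if the
union is in $A$. Every $\sigma$ closed under a winning strategy for I is in
$A$, and every $\sigma$ closed under a winning strategy for II is outside $A$.
By (3), $A\in\mu$ iff I wins. So $\mu\cap W\in W$, whence $V=W$. But
uniformization fails in $V$: the relation $y\notin\OD_x$ is total by (2), and
every function is $\OD$ from a real.
\end{proof}

By (2), a countable poset has generics in $V$ over any inner model of choice.

Ultraproducts by $\mu$ are formed using all functions in $V$. They are
wellfounded by $\DC$, and we take them to be transitive. Suppose that the
factors $N_\sigma$ come with a uniform choice of partial surjections
$\sigma\times\Ord\to N_\sigma$. Then \L o\'s's theorem holds: at an
existential quantifier, fix the real by normality and then minimize the
ordinal. This covers all the ultraproducts below. We put
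$j(X)=[\sigma\mapsto X]_\mu$. For every set of ordinals $X$, the map
$j:L[X]\to L[j(X)]$ is elementary. It is the identity below $\kappa$. If
$A_\sigma\subseteq\sigma$, then normality gives
\[
[\sigma\mapsto A_\sigma]_\mu=\{x\in\RR : x\in A_\sigma\text{ for a.e. }\sigma\}.
\]

We need two kinds of background model. For $y\in\RR$ and $\sigma\in\pR$, let
\[
H_y=\prod_\sigma\HOD_{\{\sigma,y\}}/\mu
\qquad\text{and}\qquad
M_\sigma=\HOD_{\sigma\cup\{\sigma\}}.
\]
Each $H_y$ satisfies $\ZFC\ +$ ``$\Omega$ is measurable'', where
$\Omega=j(\kappa)$.

\begin{lemma}\label{H}
\begin{enumerate}
\item If $x\le_T y$, then $H_y$ is a generic extension of $H_x$ by a poset of
size less than $\Omega$.
\item $H_y$ and $\HOD_y$ have the same subsets of $\kappa$. Hence $\kappa$ is
weakly compact in $H_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in\sigma$. By Vop\v enka's theorem, $\HOD_{\{\sigma,y\}}$ is a
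generic extension of $\HOD_{\{\sigma,x\}}$ by a copy of the algebra of
$\OD_{\{\sigma,x\}}$ subsets of $\sigma$. This algebra is countable by Lemma
\ref{basic}(2). Apply \L o\'s's theorem.

(2) The transitive class $H_y$ and a wellordering of it are definable from
$y$, so $H_y\subseteq\HOD_y$. Conversely, if $X\subseteq\kappa$ is $\OD_y$,
then $X=j(X)\cap\kappa\in H_y$. Finally, $\kappa$ is measurable in $\HOD_y$,
and weak compactness depends only on $\pow(\kappa)$.
\end{proof}

\begin{lemma}\label{M}
For a.e.\ $\sigma$, we have $\RR\cap M_\sigma=\sigma$ and
$M_\sigma\vDash\DC_\RR$, and every premouse that is countable and
$\omega_1$-iterable in $M_\sigma$ is $\omega_1$-iterable in $V$.
\end{lemma}

\begin{proof}
The model $M=\prod_\sigma M_\sigma/\mu$ contains all the reals, and
$[\sigma\mapsto\sigma]_\mu=\RR$. \L o\'s's theorem gives the first two
assertions. If the third failed, normality would give one premouse that is a
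counterexample a.e. It would have an $\omega_1$-strategy in $M$. Since
$\RR\subseteq M$, that is an $\omega_1$-strategy in $V$.
\end{proof}

\section{Framework for the core model induction}\label{framework}

This section fixes terminology and states the results that we quote. We use
the basic theory of mice as in \cite{Out}, and pass between Mitchell--Steel
and Jensen indexing by \cite{Fu}. Iteration trees are normal. A \textbf{mouse}
is a countable $\omega_1$-iterable premouse. Since $\omega_1$ is measurable,
mice are $(\omega_1+1)$-iterable. For transitive $a$, $Lp(a)$ is the stack of
the sound premice over $a$ that project to $a$ and whose countable elementary
substructures are mice. We put $\KR=L(Lp(\RR))$.

An operator is \textbf{nice} if it condenses well, relativizes well, and
determines itself on generic extensions; see \cite{CMI,Wil}. Its domain is a
cone in $H_{\omega_1}$ unless we say otherwise.

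The first result is the core model dichotomy of \cite{CMIP}, together with
covering at weakly compact cardinals \cite[Theorem 3.1]{SchSt} and square
\cite{SZ}. We use the standard relativization to an operator, for which see
\cite{CMI,Wil}.

\begin{theorem}\label{K}
Assume $\ZFC$ and let $\Omega$ be measurable. Let $F$ be nice, with $F$ and
$F^\sharp$ defined on $V_\Omega$ above a self-wellordered $a\in V_\Omega$.
Consider the generic extensions by posets of size less than $\Omega$. One of
the following holds.
\begin{enumerate}
\item $\M_1^{F,\sharp}(a)$ exists. In each such extension it is
$\Omega$-iterable by the strategy whose $Q$-structures are given by
$F^\sharp$.
\item The core model $K^F(a)$ exists and is the same in all such extensions.
In each of them, if $\lambda$ is weakly compact and $|a|<\lambda<\Omega$, then
$K^F(a)$ computes $\lambda^+$ correctly and satisfies $\square_\lambda$.
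\end{enumerate}
\end{theorem}

The second is the core model induction of Woodin and Steel. See \cite{CMI} and
\cite[\S2]{SaT}, the scales analysis in \cite{ScT}, and \cite{TW} for the
setting without choice.

\begin{theorem}\label{cmi}
Assume $\ZF+\DC$ and that there is a fine measure on $\pR$. Suppose that
$\M_1^{F,\sharp}(a)$ exists and is $\omega_1$-iterable for every nice $F$ and
every self-wellordered $a$ in its domain. Then $\KR\vDash\AD^+$. Moreover,
$L(\Lambda,\RR)\vDash\AD^+$ whenever $\Lambda$ is the strategy of a sound
mouse that projects to its base.
\end{theorem}

\begin{definition}
A premouse is \textbf{small} if it has no active initial segment with
$\omega^2$ Woodin cardinals below the critical point of its last extender.
Small premice are tame.

Let $P$ be a countable premouse of height $\delta$. Then $Q(P)$ is the first
level of $Lp(P)$ that projects below $\delta$ or defines a failure of the
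Woodinness of $\delta$. If there is no such level, $P$ is
\textbf{$Lp$-Woodin}.

A countable putative tree $\T$ is \textbf{guided} if, at each limit
$\xi<\mathrm{lh}(\T)$, the $Q$-structure of the chosen branch exists and
equals $Q(\M(\T\rest\xi))$. By the branch uniqueness theorem, at most one
branch has this property. A guided tree $\T$ is
\begin{itemize}
\item \textbf{maximal} if it has limit length and $\M(\T)$ is $Lp$-Woodin;
\item \textbf{defective} if its last model is illfounded, or if it has limit
length, is not maximal, and has no cofinal branch that keeps it guided.
\end{itemize}
Finally, $P$ is \textbf{good} if no guided tree on $P$ is defective, and the
last model of every guided tree on $P$ whose main branch does not drop is
$Lp$-Woodin.
\end{definition}

\begin{theorem}\label{adplus}
Assume $\AD^++V=L(\pow(\RR))$, and that no inner model containing $\RR$
satisfies $\AD_\RR$.
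\begin{enumerate}
\item Every $\Sigma^2_1$ set is Suslin.
\item If $a$ is countable and transitive, and $A\subseteq a$ is ordinal
definable from members of $a\cup\{a\}$, then $A\in Lp(a)$.
\item Suppose that $\Theta=\theta_0$ and that all mice over self-wellordered
sets are tame. Then there is a good premouse over each countable transitive
self-wellordered set.
\end{enumerate}
\end{theorem}

Part (1) is due to Woodin; see \cite{StT}. Part (2) is mouse capturing
\cite{Sar}. For (3), take a suitable, short tree iterable premouse
\cite{SS,SW} and cut it off at its Woodin cardinal.

Part (1) of the next theorem is from \cite{ANS}; the levels in question are
domestic. Part (2) is the universality of $K^c$, which follows from the fact
that $K^c$ computes stationarily many successors correctly \cite{CMIP,ANS}.

\begin{theorem}\label{Kc}
Assume $\ZFC$ and let $\Omega$ be measurable. Run the $K^c$ construction up to
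$\Omega$, stopping if a level is not small.
\begin{enumerate}
\item A countable premouse with a near $k$-embedding into one of the levels is
$(k,\omega_1+1)$-iterable.
\item Suppose that every level is small. Then the construction produces a
premouse $K^c$ of height $\Omega$, and $K^c|\alpha$ is a level whenever
$\alpha$ is a cardinal of $K^c$. In a generic extension by a poset of size
less than $\Omega$, consider a coiteration of $K^c$ with a premouse $P$ of
size less than $\Omega$ that can be continued at every stage below $\Omega$.
It ends before $\Omega$, the main branch on the $P$-side does not drop, and
the last model on that side is an initial segment of the last model on the
other.
\end{enumerate}
\end{theorem}

The last result is Woodin's derived model theorem for $\omega^2$ Woodin
cardinals; see \cite{Tr2}.

\begin{theorem}\label{dm}
Let $\N\vDash\ZFC$ have $\omega^2$ Woodin cardinals. Let $\lambda_n$ be the
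supremum of the first $\omega\cdot(n+1)$ of them, and let $G$ be $\N$-generic
for $\Col(\omega,<\sup_n\lambda_n)$. Put
\[
\sigma_n=\bigcup_{\xi<\lambda_n}\RR^{\N[G\rest\xi]},\qquad
\RR^*=\bigcup_n\sigma_n,\qquad
\F=\{A:\sigma_n\in A\text{ for all large }n\}.
\]
Then the model $L(\RR^*,\F)$ of $\N[G]$ satisfies $\AD^+$.
\end{theorem}

\section{$\AD$ in $\KR$}

For the rest of the proof we also assume $\Theta>\omega_2$.

\begin{theorem}\label{woodin}
Let $F$ be nice, and let $a$ be a self-wellordered set in its domain. Then
$\M_1^{F,\sharp}(a)$ exists and is $\omega_1$-iterable.
\end{theorem}

\begin{proof}
Since $\omega_1$ is measurable, $F^\sharp$ is defined wherever $F$ is. Fix a
real $x$ that codes $a$ and from which $F$ is $\OD$. For $y\ge_T x$, the
restrictions of $F$ and $F^\sharp$ to $\HOD_{\{\sigma,y\}}$ belong to that
model. By \L o\'s's theorem, they extend to nice operators on
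$V_\Omega^{H_y}$. Apply Theorem \ref{K} in $H_x$, recalling Lemma \ref{H}(1).
In the first case we are done, because each countable tree is countable in
some $H_y$.

So suppose that $K=K^F(a)$ exists. By Lemma \ref{H}, for all $y\ge_T x$,
\[
(\kappa^+)^K=(\kappa^+)^{H_y}=(\kappa^+)^{\HOD_y}.
\]
Every wellordering of $\kappa$ lies in some such $\HOD_y$. Hence
$(\kappa^+)^K=\omega_2$.

Let $\vec C=\langle C_\alpha:\alpha<\omega_2\rangle$ be a
$\square_\kappa$-sequence of $K$, and let $\pi:\RR\to\omega_2$ be onto. By
$\DC$, $\omega_2$ has uncountable cofinality. So
\[
\gamma=\sup j[\omega_2]\le[\sigma\mapsto\sup\pi[\sigma]]_\mu<j(\omega_2).
\]
Let $D=j(\vec C)_\gamma$. Since $j$ is continuous at ordinals of cofinality
$\omega$, the set $E$ of those $\alpha$ for which $j(\alpha)$ is a limit point
of $D$ is unbounded in $\omega_2$. For $\alpha\in E$ we have
$j(C_\alpha)=D\cap j(\alpha)$. Thus $C_\alpha=C_\beta\cap\alpha$ for
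$\alpha<\beta$ in $E$. It follows that $\bigcup_{\alpha\in E}C_\alpha$ is
cofinal in $\omega_2$ and has order type at most $\kappa$. But $K$ contains a
sequence of surjections from $\kappa$ onto the nonzero ordinals below
$\omega_2$. Together these give a surjection from $\kappa\times\kappa$ onto
$\omega_2$, a contradiction.
\end{proof}

So Theorem \ref{cmi} applies, and $\KR\vDash\AD^+$. Each projecting level of
$Lp(\RR)$ is coded by a set of reals, so $\KR\vDash V=L(\pow(\RR))$. The next
lemma is our only means of putting sets into $\KR$.

\begin{lemma}\label{capture}
Let $W\supseteq\RR$ be an inner model of $\AD^++V=L(\pow(\RR))$. Suppose that,
for a.e.\ $\sigma$, the set $A_\sigma\subseteq\sigma$ is ordinal definable in
$W$ from members of $\sigma\cup\{\sigma\}$. Then
$[\sigma\mapsto A_\sigma]_\mu\in\KR$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(4) and Theorem \ref{adplus}(2), $A_\sigma\in Lp(\sigma)$.
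Let $\N_\sigma$ be the first level of $Lp(\sigma)$ that contains $A_\sigma$
and projects to $\sigma$. Then $\N=\prod_\sigma\N_\sigma/\mu$ is a sound
premouse over $\RR$ that projects to $\RR$ and contains the set in question.
By countable choice and countable completeness, a countable elementary
substructure of $\N$ embeds into a.e.\ $\N_\sigma$, and so is a mouse. Hence
$\N$ is a level of $Lp(\RR)$.
\end{proof}

\begin{corollary}\label{correct}
\begin{enumerate}
\item $\KR$ computes $Lp(a)$ correctly for all countable $a$.
\item Every set in $\KR$ is ordinal definable there from a real. In
particular, $\KR\vDash\Theta=\theta_0$.
\item If $B\subseteq\RR\times\pR$ is in $\KR$, then so is
$\{x:B_x\in\mu\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\Lambda$ be the strategy of a level of $Lp(a)$ that projects to $a$,
coded as a set of reals. It is unique, so it is definable from a real in
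$W=L(\Lambda,\RR)$. Apply Lemma \ref{capture} with
$A_\sigma=\Lambda\cap\sigma$ to get $\Lambda\in\KR$.

(2) By the proof of (1), $Lp(\RR)$ is definable in $\KR=L(Lp(\RR))$.

(3) By (2), Lemma \ref{capture} applies with $W=\KR$ and
$A_\sigma=\{x\in\sigma:(x,\sigma)\in B\}$.
\end{proof}

\section{$\AD$ in $L(\RR,\mu)$}

Call $\KR$ \textbf{short} if $\pow(\RR)\cap\KR$ is a surjective image of
$\RR$. We begin with the other case.

\begin{lemma}\label{long}
If $\KR$ is not short, then $\pow(\RR)\subseteq\KR$.
\end{lemma}

\begin{proof}
Let $A\subseteq\RR$. Collapse the hull of $\RR\cup\{A\}$ in a large level of
$L(\RR,\mu)$. The collapse fixes subsets of $\pR$. So $A$ belongs to a level
$L_\alpha(\RR,\mu)$ that is a surjective image of $\RR$.

We show by induction on $\beta\le\alpha$ that $L_\beta(\RR,\mu)\subseteq\KR$.
Limit steps are trivial. Suppose that the inclusion holds at $\beta<\alpha$.
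The subsets of $\pR$ in $L_\beta(\RR,\mu)$ form a surjective image of $\RR$,
and $\KR$ is not short. By Wadge's lemma in $\KR$, their sets of codes all
reduce to a single set in $\KR$. Hence they are all sections of a single
$B\subseteq\RR\times\pR$ in $\KR$. By Corollary \ref{correct}(3), the set
$\nu=\{B_x:B_x\in\mu\}$ is in $\KR$. It agrees with $\mu$ on
$L_\beta(\RR,\mu)$, so
$L_{\beta+1}(\RR,\mu)=L_{\beta+1}(\RR,\nu)\subseteq\KR$.
\end{proof}

\begin{lemma}\label{tree}
Suppose that $\KR$ is short, and let $T\in\KR$ be a tree on
$\omega\times\lambda$. Then $C=\RR\setminus p[T]$ is Suslin in $V$.
\end{lemma}

\begin{proof}
Let $T^*=j(T)$. For $x\in C$, the tree $T^*_x=j(T_x)$ is wellfounded. For
$u\in j(\lambda)^{<\omega}$, let $\psi_u(x)$ be the rank of $u$ in $T^*_x$, or
$0$ if $u\notin T^*_x$.

Write $u=[\sigma\mapsto u_\sigma]_\mu$. The prewellordering of $C$ induced by
$\psi_u$ is the ultraproduct of the relations on $C\cap\sigma$ that compare
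the ranks of $u_\sigma$ in the trees $T_x$. By Corollary \ref{correct}(2) and
Lemma \ref{capture}, it belongs to $\KR$. Since $\KR$ is short, the distinct
prewellorderings that arise can be listed in some order type $\eta<\Theta$.
Let $\langle\varphi_i:i<\eta\rangle$ list their rank functions. For each $u$
there are a unique $i(u)<\eta$ and a unique increasing map $e_u$ on the range
of $\varphi_{i(u)}$ such that $\psi_u=e_u\circ\varphi_{i(u)}$.

Let $Y$ be the set of pairs $(s,k)$ such that $s\in\omega^{<\omega}$, $k$ is a
finite partial function from $\eta$ to $\Ord$, and some $y\in C$ extending $s$
satisfies $\varphi_i(y)=k(i)$ for all $i\in\mathrm{dom}(k)$. For countable
$c\subseteq\eta$, let $C_c$ be the set of reals $x$ for which there is an
$h:c\to\Ord$ with
\[
(x\rest n,h\rest d)\in Y\quad\text{for all $n$ and all finite }d\subseteq c.
\]
Then $C\subseteq C_c$, and an enumeration of $c$ gives a tree projecting to
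$C_c$. So it is enough to find a $c$ with $C_c\cap p[T]=\emptyset$.

Suppose that there is none. By absoluteness of wellfoundedness, for every $c$
the model $L[T,Y,c]$ satisfies that $\Col(\omega,c)$ forces
$C_c\cap p[T]\ne\emptyset$. Take $\pi:\RR\to\eta$ onto. By normality and
fineness, $[\sigma\mapsto\pi[\sigma]]_\mu=j[\eta]$. So by \L o\'s's theorem, a
generic extension of $V$ contains a real $x$, a branch $f$ of $T^*_x$, and a
function $h:j[\eta]\to\Ord$ such that $(x\rest n,h\rest d)\in j(Y)$ for all
$n$ and all finite $d\subseteq j[\eta]$.

Fix $n$, and put $u=f\rest n$, $v=f\rest(n+1)$ and $s=x\rest(n+1)$. Since
$(s,v)\in T^*$, we have $\psi_v(y)<\psi_u(y)$ for every $y\in C$ that extends
$s$. Thus every $(s,k)\in Y$ with $i(u),i(v)\in\mathrm{dom}(k)$ satisfies
\[
e_v(k(i(v)))<e_u(k(i(u))).
\]
This statement holds in $L[Y,e_u,e_v]$, so we may apply $j$ to it. Taking $k$
to be a finite part of $h$, we find that the ordinals
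\[
j(e_{f\rest n})\bigl(h(j(i(f\rest n)))\bigr),\qquad n<\omega,
\]
are strictly decreasing. This is a contradiction.
\end{proof}

\begin{theorem}\label{reach}
If $\KR$ is short, then some mouse over a self-wellordered set is not small.
\end{theorem}

\begin{proof}
Suppose not. Then Theorem \ref{adplus}(3) applies in $\KR$.

By Corollary \ref{correct}(1), the relation ``$Q$ is a level of $Lp(a)$'' is
$\Sigma^2_1$ in the codes in $\KR$. So are ``guided'' and ``defective'', while
``$Lp$-Woodin'' and ``good'' are $\Pi^2_1$. By Theorem \ref{adplus}(1) and
Lemma \ref{tree}, all these relations are Suslin in $V$. Fix trees $S_0$,
$S_1$ and $S_2$ projecting, respectively, to the codes for
\begin{itemize}
\item the pairs $(a,Q)$ such that $Q$ is a level of $Lp(a)$;
\item the pairs $(P,\T)$ such that $\T$ is a defective or maximal tree on $P$;
\item the good premice.
\end{itemize}
The trees are $\OD$ from one real. Choose $\sigma$ containing that real and
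satisfying Lemma \ref{M}.

Over $M_\sigma$, force with the countable conditions of $M_\sigma$ to add a
surjection from $\omega_1^{M_\sigma}$ onto $\sigma$. The poset has only
countably many subsets in $M_\sigma$, by Lemma \ref{basic}(2) applied once for
each real parameter in $\sigma$. So there is a generic $G\in V$. Let
$N=M_\sigma[G]$. Then $N\vDash\ZFC$, its set of reals is $\sigma$, and it
contains the three trees. By the L\'evy--Solovay argument, $\kappa$ is
measurable in $N$.

\medskip\noindent\textbf{Claim 1.} \emph{Let $Q$ be a sound premouse that
projects to its base. If $Q$ is countable and $(\omega_1+1)$-iterable in $N$,
then $Q$ is a mouse.}

\medskip
The strategy for $Q$ in $N$ is unique, and the forcing is homogeneous and adds
no reals. So the restriction of the strategy to countable trees lies in
$M_\sigma$. The claim now follows from Lemma \ref{M}.

\medskip
In $N$, run the $K^c$ construction up to $\kappa$. If it reached a level that
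is not small, the $\Sigma_1$-hull of $\emptyset$ in the first such level would
be sound, would project to $\omega$, and would not be small. By Theorem
\ref{Kc}(1) and Claim 1 it would be a mouse, contrary to our assumption.

So $K^c$ exists and is small. Its Woodin cardinals have order type at most
$\omega^2$, and are therefore bounded in $\kappa$. Let $\eta$ be their
supremum, or $\omega$ if there are none. By smallness, $\eta$ is a cutpoint.
From now on we regard $K^c$ as a premouse over the countable set $b=K^c|\eta$.
As such it has no Woodin cardinals.

\medskip\noindent\textbf{Claim 2.} \emph{No guided tree on $K^c$ in $V$ is
defective or maximal. Hence $K^c$ is $\omega_1$-iterable in $V$, by guided
trees.}

\medskip
Suppose otherwise. Since $\kappa$ is regular in $V$, there is such a tree on
$P=K^c|\alpha$ for some successor cardinal $\alpha$ of $K^c$. By absoluteness
of wellfoundedness, $N$ satisfies that $\Col(\omega,P)$ forces $p[S_1]$ to
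contain a code for a pair $(P,\T)$.

In $N$, take a countable elementary substructure of a large $V_\theta^N$ that
contains $P$, $b$ and $S_1$. Let $\bar H$ be its transitive collapse, let
$\bar P$ and $\bar S_1$ be the images of $P$ and $S_1$, and choose
$\bar g\in N$ generic over $\bar H$ for $\Col(\omega,\bar P)$. Then
$\bar H[\bar g]$ contains a code in $p[\bar S_1]\subseteq p[S_1]$ for a pair
$(\bar P,\bar\T)$. So $\bar\T$ is countable in $N$, and it really is a
defective or maximal tree on $\bar P$.

On the other hand, $\bar P$ has an $(\omega_1+1)$-strategy $\Lambda$ in $N$,
by Theorem \ref{Kc}(1). Let $\U$ be a tree by $\Lambda$ that has limit length
and is countable in $N$, and let $c=\Lambda(\U)$. Since $\bar P$ has a largest
cardinal and no Woodin cardinals above its base, the $Q$-structure $Q(c,\U)$
exists. By tameness, it is a sound premouse over $\M(\U)$ that projects to its
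base, and $\Lambda$ provides a strategy for it. By Claim 1 it is a mouse, so
it equals $Q(\M(\U))$. Thus $\Lambda$ always chooses the unique guided branch.
It follows that $\bar\T$ is by $\Lambda$, and is neither defective nor
maximal. This contradiction proves Claim 2.

\medskip\noindent\textbf{Claim 3.} \emph{Let $R$ be the last model of a guided
tree on $K^c$. Suppose that $\eta<\delta<\kappa$, that $R|\delta$ has no
largest cardinal, and that every extender used in the tree has index below
$\delta$. Then $R|\delta$ is not $Lp$-Woodin.}

\medskip
If the main branch drops, then $R$ is $\delta$-sound and projects below
$\delta$. If it does not drop, then $\delta$ is not Woodin in $R$. In either
case, some initial segment of $R$ is a $Q$-structure for $\delta$. By tameness
it is a premouse over $R|\delta$, and by Claim 2 it is iterable. This proves
Claim 3.

\medskip
Let $g\in V$ be $N$-generic for $\Col(\omega,b)$. There is a good premouse
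over $b$ by Theorem \ref{adplus}(3). Since $S_2\in N$, there is one that is
countable in $N[g]$; call it $P$. Coiterate $P$ with $K^c$, using guided
trees. The $K^c$-side can always be continued, by Claim 2. At a limit stage
below $\kappa$, the common part is not $Lp$-Woodin, by Claim 3. Since $P$ is
good, the $P$-side can always be continued too.

This coiteration can be carried out in $N[g]$. Indeed, $S_0$ identifies the
$Q$-structures there, and each $Q$-structure determines its branch. By Theorem
\ref{Kc}(2), the coiteration ends at a stage below $\kappa$, with a
nondropping iterate $P'$ of $P$ that is an initial segment of the last model
on the $K^c$-side. Then $P'$ is $Lp$-Woodin because $P$ is good, and it is not
$Lp$-Woodin by Claim 3. This is a contradiction.
\end{proof}

\begin{lemma}\label{derived}
If some mouse over a self-wellordered set is not small, then $\AD^+$ holds.
\end{lemma}

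\begin{proof}
Take an active mouse with $\omega^2$ Woodin cardinals below the critical point
of its last extender, and let $\Lambda$ be its strategy. Iterating that
extender through the ordinals leaves behind a proper class model $\N$ of
$\ZFC$. The strategy $\Lambda$ acts on countable trees on $\N$ that are based
on its first $\omega^2$ Woodin cardinals. Divide these cardinals into
consecutive blocks of order type $\omega$.

A \emph{position} of length $n$ consists of a countable iteration by $\Lambda$
that works on the first $n$ blocks in turn, together with a generic over its
last model for the L\'evy collapse below the supremum of those blocks. It
determines sets $\sigma_0,\dots,\sigma_{n-1}$ as in Theorem \ref{dm}.

For a.e.\ $\sigma$, a given position of length $n$ has an extension with
$\sigma_n=\sigma$. To see this, let $\sigma$ contain a code for the position
and be elementary in $\RR$ with a predicate for $\Lambda$. Enumerate $\sigma$,
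and make its $k$th member generic for the collapse of the $k$th Woodin
cardinal of the next block. By elementarity, each of these steps can be coded
in $\sigma$. This is the usual $\RR$-genericity iteration \cite[\S7]{Out}, and
it realizes $\sigma$ as the set of reals of a symmetric collapse.

Now pass to a generic extension of $V$ in which $\mu$ is countable. There,
build an increasing sequence of positions, each in $V$, such that every
$A\in\mu$ contains $\sigma_n$ for all large $n$. By fineness,
$\bigcup_n\sigma_n=\RR^V$. The direct limit $\N_\infty$ of the iteration is
wellfounded. For otherwise, by absoluteness and $\DC$, some such sequence of
iterations in $V$ would have an illfounded limit, although it is by $\Lambda$.

The collapse in Theorem \ref{dm} is the finite support product of the
collapses for the blocks, and only countably many of its dense sets lie in
$\N_\infty$. We can meet these dense sets one at a time by changing our
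generics finitely on each block. This leaves every $\sigma_n$ unchanged. So
Theorem \ref{dm} gives $L(\RR^V,\F)\vDash\AD^+$. But $\F$ and $\mu$ agree on
the subsets of $\pR$ that lie in $V$. By induction on levels,
$L(\RR^V,\F)=L(\RR^V,\mu)=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\KR$ is short, apply Theorem \ref{reach} and Lemma \ref{derived}.
Otherwise $V$ and $\KR$ have the same sets of reals, by Lemma \ref{long}. They
then have the same $\Theta$ and the same bounded subsets of $\Theta$, so
$\AD^+$ passes from $\KR$ to $V$.
\end{proof}

\section{Open problems and questions}

The proof suggests two further simplifications that we have not been able to
make.

\medskip
\textbf{Question.} Is there a direct proof that $\mu\cap\KR$ is definable over
$\KR$?

\medskip
Corollary \ref{correct}(3) gives only amenability. Definability would imply
$L(\RR,\mu)\subseteq\KR$ at once, with no division into cases.

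\medskip
\textbf{Question.} Can Theorem \ref{main} be proved without Theorem \ref{cmi}?

\medskip
Claim 1 in the proof of Theorem \ref{reach} produces iterable mice without any
determinacy. The induction is needed for the other ingredients: the tree for
$Lp$, the good premice, mouse capturing, and Wadge's lemma.

\end{document}
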